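\documentclass[prl,amsfonts,amssymb,amsmath,showpacs,twocolumn]{revtex4}

\begin{document}

\title{Which fields can a relativistic star awake?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{04.40.Dg, 04.62.+v, 04.50.Kd}

\begin{abstract}
A compact star can make the vacuum fluctuations of a scalar field grow
exponentially. The curvature couplings $\xi$ for which this happens have
so far been found numerically, one stellar model at a time. Here we
determine them {\it exactly} for the whole class of static, spherical
perfect-fluid stars whose density does not increase outwards. Some such
star awakes the vacuum if and only if $\xi<-3/2$ or $\xi>3/16$. Under the
dominant energy condition, $3/16$ is replaced by $1/2$. More generally, we
obtain the sharp thresholds in closed form for every bound $p\le w\rho$ on
the pressure. The negative threshold is approached by radially stable stars
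with subluminal sound speed, so the familiar scalarization threshold
$2\xi\approx-4.35$ is not universal even among isotropic, nonrotating
stars.
\end{abstract}

\maketitle

Quantum fields usually respond very weakly to the gravity of a star. Lima
and Vanzella~\cite{LV} identified an exception: if the spacetime settles
into a static state supporting an exponentially growing mode, the vacuum
energy density grows exponentially too. Lima, Matsas and
Vanzella~\cite{LMV} found such modes numerically in stars with uniform and
parabolic density profiles. For the former they reported the effect for
curvature couplings $\xi\alt-2$ and for all $\xi>1/6$. The same
instability marks the onset of {\it spontaneous
scalarization}~\cite{DEF,Pani}, whose usual parameter is $\beta=2\xi$.
Numerical studies place the negative threshold at
$\beta\approx-4.35$~\cite{Harada,Novak}, with very little variation among
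tabulated equations of state~\cite{Silva,Motahar}. Positive couplings
require a region where the pressure $p$ exceeds one third of the energy
density $\rho$, and Mendes~\cite{Mendes} found thresholds between
$\beta\approx11$ and $25$ for five realistic models. For uniform density the
interior modes are known in terms of Heun functions~\cite{HB,DG}. These
thresholds and solutions all refer to particular models of matter. Here we
ask which couplings can be awakened by {\it any} star, and we answer the
question exactly. The thresholds turn out to be those of the self-similar
fluid spheres of Tolman, Misner and Zapolsky~\cite{TMZ}. The main work lies
in proving that no other stellar profile does better.


{\bf Growing modes in static stars:}
We set Newton's constant, $\hbar$ and the speed of light to one, and write
\begin{equation}
ds^2=-N^2dt^2+y^{-2}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),
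\end{equation}
with $N>0$ and $y=\sqrt{1-2M(r)/r}>0$. By a {\it star} we mean a solution
of the Tolman-Oppenheimer-Volkoff (TOV) equations with a regular center,
$\rho,p>0$ for $r<R_s$, and vacuum for $r>R_s$. The pressure is
continuous. The density is bounded, piecewise $C^1$ and nonincreasing, as
in Buchdahl's theorem~\cite{Buchdahl}. Density jumps are allowed, and no
equation of state is prescribed. We denote by ${\cal S}_w$ the class of
stars with $p\le w\rho$ everywhere, and by ${\cal S}_\infty$ the class of
all stars.

The field obeys $(-\square+\xi R)\Phi=0$, where $R=8\pi(\rho-3p)$.
Following Refs.~\cite{LV,LMV}, we say that a star {\it awakes} the vacuum
if there is a regular, spatially normalizable mode proportional to
$e^{\Omega t}$ with $\Omega>0$. Define
\begin{equation}
\Xi(w):=\frac{(1+3w)^2}{16\,w\,(3w-1)},\qquad \Xi(\infty):=\frac{3}{16}.
\end{equation}

{\it Theorem. Let $0<w\le\infty$. No star in ${\cal S}_w$ awakes the vacuum
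if and only if}
\begin{equation}
\begin{array}{ll}
\Xi(w)\le\xi, & \quad 0<w\le 1/9,\\[2pt]
-3/2\le\xi, & \quad 1/9\le w\le 1/3,\\[2pt]
-3/2\le\xi\le\Xi(w), & \quad 1/3<w\le\infty .
\end{array}
\label{window}
\end{equation}
{\it For every other $\xi$, the class ${\cal S}_w$ contains stars with
arbitrarily many growing modes.}

We use Bondi's scale-free variables~\cite{Bondi}, $u:=M(r)/r$ and
$q:=4\pi r^2p$, together with
\begin{equation}
a:=4\pi r^2\rho,\quad g:=\frac{u+q}{y},\quad K:=y+g,
\end{equation}
and $z:=K-1$. A dot denotes $d/d\tau:=ry\,d/dr$. The TOV equations read
$\dot N=gN$, $\dot y=u-a$ and $\dot p=-(\rho+p)g$. They imply
$d(Nr)/d\tau=KNr$ and
\begin{equation}
\dot g=a+3q-Kg,\qquad \dot K=2q-g^2 .
\label{tov}
\end{equation}
Since $2u=1-y^2$, we also have
\begin{equation}
K^2-1=z(z+2)=2q+g^2,\qquad 0\le z\le g .
\label{constraint}
\end{equation}

Consider a mode with radial profile $\phi$ and angular momentum $l$.
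Multiplying its equation by $\phi$ and integrating gives
\[
Q_\xi[\phi]=-\int Nr\left[\frac{\Omega^2r^2}{N^2}+l(l+1)\right]
\phi^2\,d\tau ,
\]
where
\begin{equation}
Q_\xi[\phi]:=\int Nr\left[\dot\phi^2+2\xi(a-3q)\phi^2\right]d\tau .
\label{Q}
\end{equation}
Thus $Q_\xi\ge0$ excludes growing modes for all $l$. Conversely, $Q_\xi$ is
the quadratic form of the $l=0$ radial operator, whose essential spectrum
is $[0,\infty)$. By the min-max principle, $j$ test functions with disjoint
supports and $Q_\xi<0$ yield at least $j$ growing modes.

To prove positivity we use Jacobi's classical method of completing the
square~\cite{Hartman}. For any bounded, locally Lipschitz $Y(\tau)$,
\begin{align}
Q_\xi[\phi]&=\int Nr\left[(\dot\phi+Y\phi)^2+{\cal D}\phi^2\right]d\tau,
\nonumber\\
{\cal D}&:=\dot Y+KY-Y^2+2\xi(a-3q).
\label{D}
\end{align}
The boundary term $NrY\phi^2$ vanishes, because the modes in question are
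bounded at the center and decay exponentially at infinity. It therefore
suffices to find $Y$ with ${\cal D}\ge0$ almost everywhere. Moreover,
$Q_\xi$ is affine in $\xi$ and $Q_0\ge0$. It is also manifestly nonnegative
for $\xi\ge0$ and $w\le1/3$. Only the finite endpoints in
Eq.~(\ref{window}) need to be treated.


{\bf Constraints from hydrostatic equilibrium:}
Let $n:=3+1/w$, so that $p\le w\rho$ is equivalent to
\begin{equation}
\epsilon:=a-(n-3)q\ge0 .
\end{equation}
For $\Lambda:=z-3g/n$, Eqs.~(\ref{tov}) and (\ref{constraint}) give
\[
\dot\Lambda+K\Lambda=\tfrac12(z^2-g^2)-3\epsilon/n\le0 .
\]
So $Nr\Lambda$, which vanishes at the center, is never positive. Inserting
$g\ge nz/3$ into $\dot z=z(z+2)-2g^2$, we find
\begin{equation}
\dot z\le z\left[2-(2n^2/9-1)z\right].
\label{zdot}
\end{equation}
As $z$ vanishes at the center, it follows that
\begin{equation}
z\le\frac{3g}{n},\qquad z\le\frac{18}{2n^2-9}.
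\label{bounds}
\end{equation}
Taking $n=3$ recovers Bondi's bound~\cite{Bondi}, $z\le2$, valid for all
stars.

This already settles the endpoint $\xi=3/16$. With $Y=(30+9z)/32$,
Eqs.~(\ref{tov}), (\ref{constraint}) and (\ref{D}) give
\begin{equation}
{\cal D}=\frac{3\,(2-z)(10+27z)}{1024}+\frac{3a}{8}\ \ge\ 0 .
\label{D316}
\end{equation}

For the other endpoints we introduce
\begin{equation}
b:=\frac{n^2}{16},\quad s:=\sqrt{\frac{2b}{2b-1}},\quad
\gamma:=\frac{ng}{2},
\end{equation}
and $T:=b(K-s)$. Then $\Xi(w)=b/(6-n)$, and Eq.~(\ref{tov}) becomes
\begin{align}
\dot T&=2bq-\gamma^2/4=b(K^2-1)-\gamma^2/2,\nonumber\\
\dot\gamma&=8bq-K\gamma+n\epsilon/2 .
\label{tov2}
\end{align}
At $\xi=\Xi(w)$ we have $2\xi(a-3q)=2\xi\epsilon-2bq$. Writing
$Y=\gamma/2+A$, we obtain
\begin{equation}
{\cal D}=\dot A+\dot T+(K-\gamma)A-A^2
+\left(\frac n4+2\xi\right)\epsilon .
\label{DA}
\end{equation}
Equations~(\ref{tov2}) and (\ref{DA}) are identities, valid for either sign
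of $\epsilon$.


{\bf Keeping the vacuum dormant at negative coupling:}
Let $n\ge12$, so that $b\ge9$. With $\sigma:=\gamma+s$, choose
\begin{equation}
A=-\frac{\sigma T}{\sigma+T}.
\end{equation}
This is bounded, since $\sigma+T\ge s-b(s-1)$ and
$b(s-1)=s^2/[2(s+1)]<s/2$. From Eq.~(\ref{tov2}),
\[
2\dot T-(K-\gamma)\sigma=T\left[2(K+s)-\sigma/b\right].
\]
Substitution in Eq.~(\ref{DA}) then gives
\begin{align}
{\cal D}&=\frac{T^2E_-}{(\sigma+T)^2}+\frac{n(n-12)}{8(n-6)}\,\epsilon,
\label{Dminus}\\
E_-&:=\dot T-\dot\gamma+(K+s)\sigma-\sigma^2/b .\nonumber
\end{align}
Because the density is nonincreasing, $a\le3u$. Hence $a+3q\le3gy$ and
$\dot\gamma\le\gamma(2K-3g)$. Using also $K-s\le z$, we get
\begin{equation}
E_-\ge\dot T+3g\gamma-\gamma z+s(K+s)-\sigma^2/b .
\label{Eminus}
\end{equation}

First take $n=12$, that is, $\xi=-3/2$. The term in $\epsilon$ drops out
of Eq.~(\ref{Dminus}), so we may consider an {\it arbitrary} star. Here
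$b=9$, $\gamma=6g$, $s^2=18/17$ and $\dot T+3g\gamma=9z(z+2)$. Therefore
\begin{align*}
E_-&\ge9z(z+2)-6gz-4g^2+s\left(K-\tfrac43g+\tfrac89s\right)\\
&\ge z(4-z)+s(5-3z)/9\ >\ 0 .
\end{align*}
We used $6gz\le3g^2+3z^2$, $g^2\le z(z+2)$, $g\le K$ and finally
$0\le z\le2$. No star awakes the vacuum at $\xi=-3/2$.

Next take $n>12$ and a star in ${\cal S}_w$. Equation~(\ref{bounds}) gives
$z\le18/(31b)\le2/31$, whence $bg^2\le bz(z+2)<1.2$. It follows that
$\dot T>-1.2$, $\gamma<2.2$ and $\gamma z<0.15$. Also,
\[
\sigma^2/b\le8g^2+2s^2/b<3g\gamma+0.24 .
\]
Equation~(\ref{Eminus}) now yields $E_->2-1.2-0.15-0.24>0$. This
establishes all the lower endpoints in Eq.~(\ref{window}).


{\bf Keeping the vacuum dormant at positive coupling:}
It remains to treat $1/3<w<\infty$, that is, $9/16<b<9/4$. Define
\begin{align}
&\eta:=\frac{(1-b)^3}{2b^2},\qquad \mu:=\frac{4}{s^3}+\eta\,(K-s),
\nonumber\\
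&H:=K+T,\quad L:=H-\gamma,\quad W:=\mu-L .
\end{align}
Comparing powers of $K-s$, with $H=s+(1+b)(K-s)$, one verifies
\begin{equation}
T\mu=TH+(3b-1)\left[K^2-1-\frac{H^2}{2b}\right].
\label{mu}
\end{equation}
Equations~(\ref{tov2}) and (\ref{mu}) give, in turn,
\begin{align}
\dot L&=(1-3b)(K^2-1)+\frac{b-1}{2b}\gamma^2+K\gamma-\frac{n\epsilon}{2}
\nonumber\\
&=-TW-\frac{L^2}{2}-\frac{L(\gamma+H)}{s^2}-\frac{n\epsilon}{2}.
\label{Ldot}
\end{align}
Wherever $\mu\ge0$ we choose
\begin{equation}
A=-T+B,\qquad B:=-\frac{L^2}{2W}.
\label{Aplus}
\end{equation}
The first four terms of Eq.~(\ref{DA}) then add up to
$\dot B+(L+T)B-B^2-TL$. Inserting Eq.~(\ref{Ldot}) and
$\dot W=\eta\dot K-\dot L$, we find
\begin{align}
{\cal D}&=\frac{L^2E_+}{2W^2}
+\left(2\xi+\frac{n\mu^2}{4W^2}\right)\epsilon,\label{Dplus}\\
E_+&:=\eta\dot K+(\gamma+H)(W+\mu)/s^2 .\nonumber
\end{align}
We must show that $W>0$ and $E_+\ge0$, and supply a choice of $Y$ where
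$\mu<0$.

At $z=0$ the function $H$ equals $h:=1-s^2/[2(s+1)]$. By Eq.~(\ref{mu}),
$\mu$ equals $\lambda h$ there, with
\[
\lambda:=1+\frac{(3b-1)\,h}{2b\,(1-h)} .
\]
Thus $H=h+(1+b)z$, $\mu=\lambda h+\eta z$, and
\begin{equation}
W=(\lambda-1)h+\left(\eta+\frac{5b}{3}-1\right)z
+\left(\gamma-\frac{8bz}{3}\right).
\label{W}
\end{equation}
The constant $h<1$ increases with $b$. It equals $-1/8$, $0$ and
$2-\sqrt2$ at $b=9/16$, $1/\sqrt3$ and $1$, respectively. The constant
$\eta$ decreases with $b$. It equals $4/45$ at $b=3/5$, vanishes at $b=1$,
and stays above $-0.2$. Considering $b\le3/5$, $3/5\le b\le1$ and $b\ge1$
separately shows that $\eta+5b/3-1>0$.

The first term in Eq.~(\ref{W}) is a positive multiple of $h^2$, and the
last is nonnegative by Eq.~(\ref{bounds}). Hence
$W\ge C(|h|+z+\gamma)$ for some constant $C=C(b)>0$. So $W>0$ for $r>0$,
and both $L/W$ and $Y$ are bounded. For later use, when $h<0$, that is,
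$b<1/\sqrt3$, the definitions give
\begin{equation}
|h|<\tfrac18,\quad 0.113<\eta<0.1324,\quad 0.92<\lambda<1 .
\label{ranges}
\end{equation}
There are three cases.

(i) $b>1$. Equations~(\ref{zdot}) and (\ref{bounds}) give $\dot K<0.4$ and
$z<0.8$. Also $H>0.58$, $\mu>0.58-0.2\times0.8=0.42$ and $s^2<2$. Thus
$E_+>-0.08+0.58\times0.42/2>0$.

(ii) $b\le1$ and $\mu\ge0$. Here $\eta\ge0$. Also $H\ge0$, since if $h<0$
then $\mu\ge0$ forces $|h|\le\eta z/\lambda\le z$. So $E_+\ge0$ wherever
$\dot K\ge0$. Where $\dot K<0$, put $\gamma_*:=\sqrt{2bz(z+2)}$. Then
$2b\dot K=\gamma_*^2-\gamma^2$, and Eq.~(\ref{constraint}) gives
$\gamma_*^2<\gamma^2\le2\gamma_*^2$. Expanding the product in $E_+$ about
$\gamma=\gamma_*$,
\begin{align}
2bE_+&\ge(2b-1)P+(2b-1-\eta)(\gamma^2-\gamma_*^2),\label{Eplus}\\
P&:=(\gamma_*+H)(\gamma_*-H+2\mu).\nonumber
\end{align}
The second bound in Eq.~(\ref{bounds}) is equivalent to
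$\gamma_*\ge8bz/3$. Equation~(\ref{W}), evaluated at $\gamma_*$, therefore
shows that $P\ge0$. This completes the case if $\eta\le2b-1$.

If instead $\eta>2b-1$, then $b<1/\sqrt3$, and Eq.~(\ref{ranges}) gives
$\eta-(2b-1)<1/128$. Since $2b-1>1/8$, it suffices to prove
$P\ge\gamma_*^2/16$. This follows from
\begin{align*}
H-2\mu&=(2\lambda-1)|h|+(1+b-2\eta)z\\
&\le\min\left(\tfrac18,\eta z\right)+\tfrac{21}{16}z\\
&\le\tfrac{15}{16}\sqrt{9z(z+2)/8}\ \le\ \tfrac{15}{16}\gamma_* .
\end{align*}
The second line uses $\lambda|h|\le\eta z$ and $1+b-2\eta<3-3b$. For the
next inequality, when $z\le1$ its left side is at most $1.5z$ and its right
side is at least $1.7z$. When $1\le z\le2$, concavity reduces it to the
endpoints, where $23/16<1.7$ and $44/16<45/16$.

(iii) $\mu<0$. This occurs only for $h<0$ and $z<z_1:=\lambda|h|/\eta$. At
$z=z_1$, Eq.~(\ref{Aplus}) gives $Y=(K-T)/2=1+\alpha z_1$ for every
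$\gamma$, where $\alpha:=(1-b+\eta/\lambda)/2$. We may thus continue $Y$ as
$1+\alpha z$ for $z\le z_1$, and it remains locally Lipschitz. Then
\[
{\cal D}=(1-3\alpha)z-\alpha^2z^2+(4\alpha-2b)q+2\xi\epsilon .
\]
Equation~(\ref{constraint}) implies $0\le q\le z$, so
\[
{\cal D}\ge z\left[\min(1-3\alpha,\,1+\alpha-2b)-\alpha^2z_1\right].
\]
By Eq.~(\ref{ranges}), $0.267<\alpha<0.291$ and $z_1<1.11$. The minimum
exceeds $0.11$ while $\alpha^2z_1<0.1$, and so ${\cal D}\ge0$. This proves
that Eq.~(\ref{window}) excludes growing modes.


{\bf Awaking the vacuum beyond the thresholds:}
Setting $\phi=\psi/\sqrt{Nr}$, with $\psi$ compactly supported, turns
Eq.~(\ref{Q}) into $\int(\dot\psi^2+U\psi^2)\,d\tau$, where
\begin{equation}
U=q-g^2/2+K^2/4+2\xi(a-3q).
\end{equation}
If $U\le-\delta<0$ on a $\tau$ interval longer than $j\pi/\sqrt\delta$,
then $j$ adjacent half-sine waves each have $Q_\xi<0$. We only need stars
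in which $U$ stays near a negative constant on arbitrarily long intervals.

The function $\Xi$ increases on $(0,1/9]$ to the value $-3/2$, and
decreases on both $[1/9,1/3)$ and $(1/3,\infty)$. Hence, if $\xi$ violates
Eq.~(\ref{window}), there is a $k>1/w$ such that
\begin{equation}
(k+3)^2+16\,\xi\,(k-3)<0 .
\label{violate}
\end{equation}
Take a regular solution with $\rho=kp$, which exists near the
center~\cite{RS}. Its approach to the self-similar solution~\cite{TMZ},
\[
q_0=2/(k^2+6k+1),\qquad u_0=kq_0,
\]
is familiar for $k\ge1$~\cite{Dyn}. We verify it for all $k>0$ with a
Lyapunov function (see Ref.~\cite{BS} for related arguments). With
$\delta u:=u-u_0$ and $\delta q:=q-q_0$, the TOV equations are
\begin{align*}
r\,du/dr&=k\,\delta q-\delta u,\\
r\,dq/dr&=-q\,[(5+k)\delta u+(1+k)\delta q]/(1-2u).
\end{align*}
The function
\[
{\cal V}:=k\int_{q_0}^q\frac{x-q_0}{x}\,dx
+(5+k)\int_{u_0}^u\frac{x-u_0}{1-2x}\,dx
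\]
has compact sublevel sets in $\{q>0,\ u<1/2\}$ and obeys
\[
(1-2u)\,r\,\frac{d{\cal V}}{dr}=-k(1+k)\delta q^2-(5+k)\delta u^2 .
\]
The solution therefore exists for all $r$ and tends to $(u_0,q_0)$. There
$g^2=2q_0$ and $K^2=(k+3)^2q_0/2$, so
\begin{equation}
U\to\frac{(k+3)^2+16\,\xi\,(k-3)}{4\,(k^2+6k+1)}<0 .
\end{equation}

To obtain a finite star, follow this solution down to an arbitrarily small
pressure $p_1$. Below it use $\rho=kp_1+k'(p-p_1)$, with $1/w<k'<k$. While
$p>0$, the bound $z\le2$ and Eq.~(\ref{constraint}) keep
$y\ge K-\sqrt{K^2-1}\ge3-\sqrt8$, so the solution continues. But
$\rho\ge(k-k')p_1$ is incompatible with $u<1/2$ at large $r$. Hence $p$
vanishes at a finite radius. The resulting star belongs to ${\cal S}_w$,
and its number of growing modes diverges as $p_1\to0$. This completes the
proof of the theorem. These stars also obey $dp/d\rho<w$, so the
thresholds remain sharp if that condition is imposed as well.

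Stars of uniform density already realize the threshold $3/16$. For them
$a=3u$ and $g=(1-y^2)/[3y(R_s)-y]$. As $M/R_s\to4/9$, $g\to1+y$ uniformly
on compact subintervals of $0<r/R_s\le1$. At small $r/R_s$ one then has
$(y,g)$ close to $(1,2)$, and $U$ close to $9/4-12\xi$, on arbitrarily long
$\tau$ intervals. (The same combination appears in the exponents of the
limiting static solutions of Ref.~\cite{DG}.) So uniform stars awake every
$\xi>3/16$. By Eq.~(\ref{D316}) they awake no coupling in
$1/6<\xi\le3/16$, which corrects the range inferred numerically in
Ref.~\cite{LMV}.

The threshold $-3/2$ survives even if we demand radial stability and
causality. Take $k=9$ and $k'=8$, so that Eq.~(\ref{violate}) holds for all
$\xi<-3/2$. Let the adiabatic sound speed be $v_s=1/\sqrt2$. This describes
a stratified fluid in which $\rho-2p$ is fixed by a composition variable
carried by each fluid element. Chandrasekhar's variational
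principle~\cite{Chandra} states that the star is radially stable if
\[
{\cal E}:=\int_{r<R_s}\frac{\Pi}{y^2}
\left[v_s^2\dot\zeta^2-(g^2+4gy-2q)\zeta^2\right]d\tau
\]
is positive for all nonzero $\zeta$ that are $O(r^3)$ at the center. Here
$\Pi:=(\rho+p)N^3/r^3$, and $N\zeta/r^2$ is the radial displacement. Since
$d\rho/dp\ge8$ along the equilibrium profile, $\dot\Pi\le-(3y+6g)\Pi$. We
use $\dot\zeta^2/(2y^2)\ge2\zeta\dot\zeta-2y^2\zeta^2$, integrate by parts,
and drop the nonnegative surface term. With $y\le1$ this gives
\begin{equation}
{\cal E}\ge\int_{r<R_s}\frac{\Pi}{y^2}
\left[y^3-g^2+2gy\,(3y-2)\right]\zeta^2\,d\tau .
\end{equation}
Equation~(\ref{bounds}) with $n=12$ gives $K\le33/31$. Hence $g^2<0.14$ and
$y\ge K-\sqrt{K^2-1}>2/3$, so ${\cal E}>0$.


{\bf Final Comments:}
A field mass $m$ adds $m^2r^2\phi^2$ inside the bracket of Eq.~(\ref{Q}).
This cannot create a growing mode, and it becomes negligible when a star is
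rescaled to a small enough size. The theorem therefore holds for massive
fields too, although the densities needed to awake them grow like $m^2$.

For the observational program proposed in Ref.~\cite{LMV}, the theorem
sets limits that do not depend on nuclear physics. The existence of a
static fluid star can never exclude, by this mechanism, a field with
$-3/2\le\xi\le3/16$. In particular, conformal coupling is safe with a
finite margin. The dominant energy condition, $w=1$, extends the safe range
to $\xi=1/2$, and a star with $p\le\rho/2$ is safe up to $\xi=25/16$.

For scalar-tensor gravity, the model-independent threshold of the
tachyonic instability is $\beta=-3$. Values above $-4.35$ were known to be
accessible with anisotropy~\cite{Silva} or rapid rotation~\cite{Doneva};
neither is necessary. There is no conflict with the numerical surveys,
because our extremal stars have an extended region with $p=\rho/9$ and are
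far more centrally condensed than standard neutron-star models. We do not
claim that they occur in Nature, and our proof of their radial stability
relies on stratification. The sharp thresholds for radially stable stars of
cold catalyzed matter are not determined here, nor is the evolution that
follows once the awakened vacuum reacts back on the star.

\end{document}
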